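\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{bm}
\usepackage{xcolor}
\usepackage{hyperref}

\definecolor{darkblue}{rgb}{0.0,0,0.7}
\newcommand{\defn}[1]{\emph{\color{darkblue}#1}}
\hypersetup{colorlinks=true, citecolor=darkblue, linkcolor=darkblue}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem*{theoremA}{Theorem A}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\BR}{\mathrm{BR}}
\newcommand{\vx}{\bm{x}}
\newcommand{\va}{\bm{\alpha}}
\newcommand{\vb}{\bm{\beta}}
\newcommand{\vg}{\bm{\gamma}}
\newcommand{\vd}{\bm{\delta}}
\newcommand{\vr}{\bm{\rho}}
\newcommand{\vP}{\bm{P}}
\newcommand{\vu}{\bm{u}}
\newcommand{\vv}{\bm{v}}
\newcommand{\ve}{\bm{e}}
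\newcommand{\hP}{\widehat{P}}
\newcommand{\hvP}{\widehat{\bm{P}}}
\newcommand{\one}{\mathbf{1}}

\title[Bounded ratios via Farkas' lemma]
{Bounded ratios for Lorentzian polynomials\\ via Farkas' lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof that the cone of bounded ratios for
Lorentzian polynomials, in any degree and any number of variables, is dual to
the set of M-convex functions. This theorem is due to
Bathija--Rohatgi--Soskin and to Baldi--Kummer, whose proofs use semialgebraic
curve selection, Puiseux series, and the Br\"and\'en--Huh tropicalization
theorem. Our proof starts from the definitions. Beyond basic linear algebra,
the only result it quotes is Farkas' lemma.
\end{abstract}

\maketitle

\section{Introduction}

Let $n,k\ge2$, let $\ve_1,\dots,\ve_k$ be the unit vectors of $\R^k$, and put
\[
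 H(n,k)=\{\va\in\mathbb Z_{\ge0}^k:\alpha_1+\cdots+\alpha_k=n\}.
\]
We say that a real symmetric $k\times k$ matrix has \defn{Lorentzian
signature} when one of its eigenvalues is positive and the other $k-1$ are
negative. A form $F=\sum_{\va\in H(n,k)}P_{\va}\vx^{\va}$ with all
$P_{\va}>0$ is \defn{strictly Lorentzian} when
$\operatorname{Hess}(\partial^{\vd}F)$ has Lorentzian signature for each
$\vd\in H(n-2,k)$, and limits of such forms are called \defn{Lorentzian}
\cite[Definition~2.1]{BH20}. The coefficient vectors $\vP=(P_{\va})$ of the
strictly Lorentzian forms make up the set $\mathring L(n,k)$.

For $\vg\in\R^{H(n,k)}$, put
\[
 R_{\vg}(\vP)=\prod_{\va\in H(n,k)}P_{\va}^{\,\gamma_{\va}}.
\]
We call $\vg$ a \defn{bounded ratio} when $R_{\vg}$ is bounded above on
$\mathring L(n,k)$, and write $\BR_{\mathring L}(n,k)$ for the cone of
bounded ratios. Volume polynomials of convex bodies are Lorentzian
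\cite[Theorem~4.1]{BH20}, so each element of this cone gives an inequality
between products of mixed volumes. The Alexandrov--Fenchel inequality is the
model example.

Huang, Huh, Soskin, and Wang determined the cone for $n=2$
\cite[Theorem~B]{HHSW}. The answer in higher degree is phrased in the language
of discrete convex analysis \cite{Mur03}. An \defn{exchange triple} is a
triple $(\va,\vb,i)$ with $\va,\vb\in H(n,k)$ and $\alpha_i>\beta_i$. Its
\defn{partners} are the indices $j$ with $\alpha_j<\beta_j$, of which there is
always at least one. A function $\nu\colon H(n,k)\to\R$ is \defn{M-convex}
when every exchange triple has a partner $j$ for which
\begin{equation}\label{eq:M}
 \nu(\va)+\nu(\vb)\ge\nu(\va-\ve_i+\ve_j)+\nu(\vb+\ve_i-\ve_j).
\end{equation}
Write $\langle\vg,\nu\rangle=\sum_{\va}\gamma_{\va}\nu(\va)$, and let
$V_{n,k}$ be the space of \defn{balanced} vectors, those $\vg$ with
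$\sum_{\va}\gamma_{\va}\va=\bm0$. We give a new proof of the following
theorem of Bathija, Rohatgi, and Soskin \cite[Theorem~A]{BRS26}, obtained
independently by Baldi and Kummer \cite[Corollary~1.2]{BK26}.

\begin{theoremA}
Let $n,k\ge2$. Then
\[
 \BR_{\mathring L}(n,k)=
 \bigl\{\vg\in V_{n,k}:\langle\vg,\nu\rangle\ge0
 \text{ for all M-convex }\nu\colon H(n,k)\to\R\bigr\}.
\]
\end{theoremA}

The harder half is to show that a vector $\vg$ in the right-hand side is a
bounded ratio. The idea is to fix one partner for every exchange triple. Then
\eqref{eq:M} becomes a system of linear inequalities whose solutions are all
M-convex. By Farkas' lemma, $R_{\vg}$ is therefore a product of nonnegative
powers of the chosen ratios
\[
 \frac{P_{\va}\,P_{\vb}}{P_{\va-\ve_i+\ve_j}\,P_{\vb+\ve_i-\ve_j}}.
\]
These ratios need not be bounded on $\mathring L(n,k)$. However, for each
individual $\vP\in\mathring L(n,k)$, some choice of partners keeps all of them
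below a constant depending only on $n$. There are finitely many choices, so
$R_{\vg}$ is bounded.

\subsection*{Related work}

The proofs in \cite{BRS26} and \cite{BK26} follow a common route. They use
polyhedrality to reduce to rational $\vg$, select a semialgebraic curve along
which $R_{\vg}$ diverges, read this curve as a Lorentzian polynomial over a
field of Puiseux series, and apply the tropicalization theorem
\cite[Theorem~3.20]{BH20}. In \cite{BK26}, the first three steps establish a
duality for all semialgebraic subsets of the positive orthant, a result that
according to \cite{BRS26} had been announced by Yu. Our argument is specific
to Lorentzian polynomials, but it needs none of the four steps. It also avoids
\cite[Theorem~3.14]{BH20}, on which the other inclusion in \cite{BRS26} rests.

Our ingredients have close precedents, although we prove each of them in full.
The strategy of replacing the signature condition by an approximate four-point
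condition comes from \cite{BHKL25} and \cite{HHSW}. In degree two,
\cite{HHSW} passes from the approximate condition to the exact one by Gromov's
tree approximation theorem. Lemma~\ref{lem:four} is a weak form of an
inequality found in \cite[Section~4]{ALOVV21} and \cite[Section~3]{BHKL26}.
Lemma~\ref{lem:converse} is a variant of the classical fact that ultrametrics
have negative type, and we prove it by the standard decomposition into level
sets. The same fact underlies \cite[Theorem~3.14]{BH20}, see also
\cite{ACDEHW26} and \cite[Appendix~A]{BHKL26}. The test polynomials in
Proposition~\ref{prop:necessary} are those of \cite{BH20,BRS26}, with a weight
inserted to make them strictly Lorentzian. For multiaffine polynomials,
Proposition~\ref{prop:exchange} is due to Anari, Liu, Oveis Gharan, Vinzant,
and Vuong, with constant $2^{O(n)}$ \cite[Lemma~23]{ALOVV21}. The induction
that proves it is the one behind the local exchange theorem
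\cite[Theorem~6.4]{Mur03}. What we add is the observation that approximate
exchange and Farkas' lemma, applied once for each choice of partners, already
yield Theorem~A.

\section{Dual description of the cone of bounded ratios}\label{sec:dual}

We work with the \defn{normalized coefficients} $\hP_{\va}=\va!\,P_{\va}$,
where $\va!=\alpha_1!\cdots\alpha_k!$. The functions $R_{\vg}(\hvP)$ and
$R_{\vg}(\vP)$ differ by a positive constant factor, so either one may be used
to test boundedness. Differentiation gives
\begin{equation}\label{eq:hessian}
 \operatorname{Hess}(\partial^{\vd}F)
 =\bigl(\hP_{\vd+\ve_i+\ve_j}\bigr)_{i,j=1}^k,
 \qquad \vd\in H(n-2,k).
\end{equation}

\subsection{Lorentzian signature and the four-point condition}

\begin{definition}[\defn{Four-point condition}]
A symmetric $k\times k$ matrix $A=(a_{ij})$ with positive entries satisfies
the \defn{four-point condition with constant $K$} if
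\[
 a_{ij}a_{lm}\le K\max\{a_{il}a_{jm},\,a_{im}a_{jl}\}
\]
for all indices $i,j,l,m$, not necessarily distinct.
\end{definition}

\begin{lemma}\label{lem:four}
A symmetric matrix $A$ with positive entries and Lorentzian signature
satisfies the four-point condition with constant $4$.
\end{lemma}

\begin{proof}
Put $b=a_{il}a_{jm}$ and $c=a_{im}a_{jl}$. Interchanging $l$ and $m$ if
necessary, assume that $b\le c$. For $\vu=a_{jl}\ve_i+a_{il}\ve_j$ and
$\vv=a_{im}\ve_l+a_{il}\ve_m$, bilinear expansion gives
\[
 \vu^{\mathsf T}A\vu\ge2a_{il}a_{jl}a_{ij},\qquad
 \vv^{\mathsf T}A\vv\ge2a_{il}a_{im}a_{lm},\qquad
 \vu^{\mathsf T}A\vv=a_{il}(3c+b).
\]
We have
$(\vu^{\mathsf T}A\vu)(\vv^{\mathsf T}A\vv)\le(\vu^{\mathsf T}A\vv)^2$,
since otherwise $\vu$ and $\vv$ would span a plane on which $A$ is positive
definite. Hence $4c\,a_{ij}a_{lm}\le(3c+b)^2\le16c^2$, and so
$a_{ij}a_{lm}\le4c$.
\end{proof}

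\begin{lemma}\label{lem:converse}
Suppose that $A$ satisfies the four-point condition with constant $1$. Then
the matrix $A'$ obtained by halving the diagonal of $A$ has Lorentzian
signature.
\end{lemma}

\begin{proof}
Replacing $A$ by $DAD$, with $D$ a positive diagonal matrix, affects neither
the hypothesis nor the conclusion. Taking $D_{ii}=\sqrt{a_{11}}/a_{1i}$, we
may assume that $a_{1i}=1$ for all $i$. The hypothesis with $m=1$ now reads
\[
 a_{ij}\le\max\{a_{il},a_{jl}\},
\]
and the case $l=1$ gives $a_{ij}\le1$. For each $s\in[0,1]$, the relation
$a_{ij}\le s$ between $i$ and $j$ is therefore symmetric and transitive. In
other words, it is an equivalence relation on a subset of $\{1,\dots,k\}$.
Summing over its classes $B$, we obtain
\[
 \sum_{i,j:\ a_{ij}\le s}x_ix_j=\sum_B\Bigl(\sum_{i\in B}x_i\Bigr)^2\ge0
 \qquad(\vx\in\R^k).
\]
Integrating over $s\in[0,1]$ gives $\sum_{i,j}(1-a_{ij})x_ix_j\ge0$, so
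\[
 \vx^{\mathsf T}A'\vx\le\Bigl(\sum_ix_i\Bigr)^2-\frac12\sum_ia_{ii}x_i^2.
\]
Thus $A'$ is negative definite on the hyperplane $\sum_ix_i=0$ and has at
least $k-1$ negative eigenvalues. Its trace is positive, so the remaining
eigenvalue is positive.
\end{proof}

\subsection{The approximate exchange inequality}

We next show that $\va\mapsto-\log\hP_{\va}$ satisfies \eqref{eq:M} up to an
additive error that does not depend on $\vP\in\mathring L(n,k)$.

\begin{proposition}[Approximate exchange]\label{prop:exchange}
Let $\vP\in\mathring L(n,k)$. Every exchange triple $(\va,\vb,i)$ has a
partner $j$ such that
\[
 \hP_{\va}\,\hP_{\vb}\le
 4^{n-1}\,\hP_{\va-\ve_i+\ve_j}\,\hP_{\vb+\ve_i-\ve_j}.
\]
\end{proposition}

\begin{proof}
Let $r=\sum_s\max\{\alpha_s-\beta_s,0\}$, so that $1\le r\le n$. We prove the
inequality with constant $4^{r-1}$ by induction on $r$. If $r=1$, then
$\va-\vb=\ve_i-\ve_j$ for the unique partner $j$, and equality holds.

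Let $r\ge2$. Then there is an index $h$, possibly equal to $i$, with
$(\va-\ve_i)_h>\beta_h$. For each partner $j$ of $(\va,\vb,i)$, put
\[
 X_j=\hP_{\va-\ve_i+\ve_j}\,\hP_{\vb+\ve_i-\ve_j},
 \qquad
 Y_j=\hP_{\va-\ve_i+\ve_j}\,\hP_{\vb+\ve_h-\ve_j}.
\]
Choose a partner $l$ for which $Y_l$ is largest, and set
$\vb'=\vb+\ve_h-\ve_l$. Then $(\va,\vb',i)$ is an exchange triple with $r-1$
in place of $r$. By induction, there is an index $m$ with
$\alpha_m<\beta'_m$ and
\begin{equation}\label{eq:induction}
 \hP_{\va}\,\hP_{\vb'}\le
 4^{r-2}\,\hP_{\va-\ve_i+\ve_m}\,\hP_{\vb'+\ve_i-\ve_m}.
\end{equation}
Since $\alpha_h\ge\beta'_h$, we have $m\ne h$, and therefore
$0\le\alpha_m<(\vb-\ve_l)_m$. It follows that $m$ is a partner of
$(\va,\vb,i)$ and that $\vd=\vb-\ve_l-\ve_m$ lies in $H(n-2,k)$, even when
$m=l$. Lemma~\ref{lem:four}, applied to the Hessian \eqref{eq:hessian} and the
indices $i,h,l,m$, gives
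\begin{equation}\label{eq:local}
 \hP_{\vb'+\ve_i-\ve_m}\,\hP_{\vb}\le4\max\bigl\{
 \hP_{\vb+\ve_i-\ve_m}\,\hP_{\vb+\ve_h-\ve_l},\
 \hP_{\vb+\ve_i-\ve_l}\,\hP_{\vb+\ve_h-\ve_m}\bigr\}.
\end{equation}
Multiply \eqref{eq:induction} by $\hP_{\va-\ve_i+\ve_l}\,\hP_{\vb}$, and then
use \eqref{eq:local} and $Y_m\le Y_l$:
\[
 \hP_{\va}\,\hP_{\vb}\,Y_l
 \le4^{r-1}\max\{X_mY_l,\,X_lY_m\}
 \le4^{r-1}\max\{X_m,X_l\}\,Y_l.
\]
Dividing by $Y_l>0$ shows that $j=m$ or $j=l$ is the required partner.
\end{proof}

\subsection{Proof of the dual description}

\begin{proposition}[Necessary direction]\label{prop:necessary}
A bounded ratio $\vg$ pairs nonnegatively with every M-convex function, and it
is balanced.
\end{proposition}

\begin{proof}
Let $\nu$ be M-convex and let $0<q\le1$. Define a form $F$ with positive
coefficients by
\[
 \hP_{\va}=w_{\va}\,q^{\nu(\va)},
 \qquad
 w_{\va}=\prod_{s=1}^k2^{-\alpha_s(\alpha_s-1)/2}.
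\]
We claim that $F$ is strictly Lorentzian. Fix $\vd\in H(n-2,k)$ and put
$a_{ij}=q^{\nu(\vd+\ve_i+\ve_j)}$. The matrix $A=(a_{ij})$ satisfies the
four-point condition with constant $1$. Indeed, if $\{i,j\}$ meets $\{l,m\}$,
then one of the two products in the maximum equals $a_{ij}a_{lm}$. Otherwise
the condition follows from \eqref{eq:M} for the exchange triple
$(\vd+\ve_i+\ve_j,\ \vd+\ve_l+\ve_m,\ i)$, whose partners are $l$ and $m$.
Moreover,
\[
 w_{\vd+\ve_i+\ve_j}=w_{\vd}\,2^{-\delta_i}\,2^{-\delta_j}\cdot
 \begin{cases}1,&i\ne j,\\ 1/2,&i=j.\end{cases}
\]
Hence the Hessian \eqref{eq:hessian} equals $w_{\vd}\,DA'D$ with
$D=\operatorname{diag}(2^{-\delta_1},\dots,2^{-\delta_k})$, and
Lemma~\ref{lem:converse} proves the claim.

It follows that
$R_{\vg}(\hvP)=q^{\langle\vg,\nu\rangle}\prod_{\va}w_{\va}^{\gamma_{\va}}$
stays bounded as $q\to0^+$, so $\langle\vg,\nu\rangle\ge0$. Finally, the
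functions $\va\mapsto\pm\alpha_s$ satisfy \eqref{eq:M} with equality. Taking
them for $\nu$ gives $\sum_{\va}\gamma_{\va}\alpha_s=0$ for each $s$.
\end{proof}

For the reverse inclusion we use Farkas' lemma in the following form.

\begin{lemma}[Farkas' lemma {\cite[Section~7.3]{Sch86}}]\label{lem:farkas}
Let $\vg,\vr_1,\dots,\vr_p\in\R^N$. Suppose that $\langle\vg,\nu\rangle\ge0$
for every $\nu\in\R^N$ satisfying $\langle\vr_t,\nu\rangle\ge0$ for all $t$.
Then $\vg$ is a nonnegative linear combination of $\vr_1,\dots,\vr_p$.
\end{lemma}

\begin{definition}[\defn{Selections and exchange vectors}]
A \defn{selection} $\sigma$ assigns a partner to each exchange triple. If it
assigns $j$ to $\tau=(\va,\vb,i)$, the corresponding \defn{exchange vector} is
\[
 \vr_{\sigma,\tau}=
 \one_{\va}+\one_{\vb}-\one_{\va-\ve_i+\ve_j}-\one_{\vb+\ve_i-\ve_j}
 \in\mathbb Z^{H(n,k)},
\]
where $\one_{\va}$ is the indicator vector of $\va$.
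\end{definition}

\begin{proof}[Proof of Theorem~A]
\emph{First inclusion.} By Proposition~\ref{prop:necessary}, every bounded
ratio lies in the right-hand side.

\emph{Reverse inclusion.} Suppose that $\vg$ pairs nonnegatively with every
M-convex function, and let $\sigma$ be any selection. A function $\nu$ with
$\langle\vr_{\sigma,\tau},\nu\rangle\ge0$ for all $\tau$ is M-convex by
definition, so it satisfies $\langle\vg,\nu\rangle\ge0$. By
Lemma~\ref{lem:farkas}, we may fix for each $\sigma$ a representation
\begin{equation}\label{eq:representation}
 \vg=\sum_\tau\lambda_{\sigma,\tau}\,\vr_{\sigma,\tau},
 \qquad\lambda_{\sigma,\tau}\ge0.
\end{equation}
There are finitely many selections, so
$\Lambda=\max_\sigma\sum_\tau\lambda_{\sigma,\tau}$ is finite.

Now let $\vP\in\mathring L(n,k)$. Proposition~\ref{prop:exchange} provides a
selection $\sigma$ with $R_{\vr_{\sigma,\tau}}(\hvP)\le4^{n-1}$ for all
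$\tau$. For this selection,
\begin{equation}\label{eq:bound}
 R_{\vg}(\hvP)
 =\prod_\tau R_{\vr_{\sigma,\tau}}(\hvP)^{\lambda_{\sigma,\tau}}
 \le4^{(n-1)\Lambda}.
\end{equation}
The bound does not depend on $\vP$, so $\vg\in\BR_{\mathring L}(n,k)$.
\end{proof}

\section{The cone of bounded ratios and consequences of the proof}

The polyhedrality and the dimension of the cone, both established in
\cite{BRS26}, can be read off from the same argument.

\begin{corollary}\label{cor:polyhedral}
With the intersection taken over all selections,
\[
 \BR_{\mathring L}(n,k)=\bigcap_\sigma
 \operatorname{cone}\{\vr_{\sigma,\tau}:\tau\text{ an exchange triple}\}.
\]
This cone is rational polyhedral and spans $V_{n,k}$.
\end{corollary}

\begin{proof}
A bounded ratio has a representation \eqref{eq:representation} for every
$\sigma$, by Proposition~\ref{prop:necessary} and Lemma~\ref{lem:farkas}.
Conversely, these representations imply \eqref{eq:bound}. This proves the
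formula, which exhibits the cone as a finite intersection of rational
polyhedral cones.

All but $k$ points $\va\in H(n,k)$ have $\alpha_1\le n-2$. Write each such
point as $\va=\vd+\ve_l+\ve_m$ with $\vd\in H(n-2,k)$ and $l,m\ne1$. By
Lemma~\ref{lem:four} with $i=j=1$, the vector
\[
 \one_{\va}+\one_{\vd+2\ve_1}-\one_{\vd+\ve_1+\ve_l}-\one_{\vd+\ve_1+\ve_m}
\]
is a bounded ratio. Its last three indices have larger first coordinate than
$\va$, so these vectors are linearly independent. Their number is
$|H(n,k)|-k=\dim V_{n,k}$.
\end{proof}

We also recover the version of Theorem~A for a prescribed support
\cite[Corollary~1.2]{BK26}. Let $S\subseteq H(n,k)$ be nonempty. A function
$\nu\colon S\to\R$ is \defn{M-convex} if every exchange triple $(\va,\vb,i)$
with $\va,\vb\in S$ has a partner $j$ for which both exchanged points lie in
$S$ and \eqref{eq:M} holds. The set $S$ is \defn{M-convex} if the zero
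function on it is. For this extension only, we quote
\cite[Theorem~3.14]{BH20}: if $\nu\colon S\to\R$ is M-convex and $0<q\le1$,
then $\sum_{\va\in S}q^{\nu(\va)}\vx^{\va}/\va!$ is Lorentzian.

\begin{corollary}\label{cor:support}
Let $S$ be M-convex and let $\vg\in\R^S$. Then $R_{\vg}$ is bounded above on
the Lorentzian polynomials with support $S$ if and only if
$\langle\vg,\nu\rangle\ge0$ for all M-convex $\nu\colon S\to\R$.
\end{corollary}

\begin{proof}
For necessity, evaluate $R_{\vg}$ on the polynomials just quoted and let
$q\to0^+$. For sufficiency, note that the inequality
\[
 \hP_{\va}\,\hP_{\vb}\le4^{n-1}\max_{j:\ \alpha_j<\beta_j}
 \hP_{\va-\ve_i+\ve_j}\,\hP_{\vb+\ve_i-\ve_j}
\]
of Proposition~\ref{prop:exchange} passes to limits, so it holds for all
Lorentzian polynomials. If the support is $S$ and $\va,\vb\in S$, then the
left side is positive, and a maximizing $j$ has both exchanged points in $S$.
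The proof of the reverse inclusion now applies in $\R^S$, using only the
triples with $\va,\vb\in S$ and the partners whose exchanged points lie
in~$S$.
\end{proof}

\section{Concluding remarks}

The proof is effective: a value of $\Lambda$ in \eqref{eq:bound} can be
computed by solving one linear program for each selection. The resulting
constant is in general not optimal. Optimal bounding constants are determined
for ternary forms in \cite[Theorem~B]{BRS26} and \cite{CGLWW26}, and for
several families of quadratic ratios in \cite{HHSW,TW26}. We do not reprove
those results.

\end{document}
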